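\documentclass[11pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\dv}{div}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}

\title[Lagrangian fibrations in positive characteristic]
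{Lagrangian fibrations for IHS varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the normal base of a Lagrangian fibration of an irreducible
symplectic fourfold is the projective plane over an algebraically closed field
of any characteristic. In dimension $2n$ we obtain the projective space outside
an explicit finite set of primes. For the known deformation types $p>n+1$
suffices.
\end{abstract}

\maketitle

\section{Introduction}

A compact simply connected K\"ahler manifold $Y$ of dimension $2n$ is irreducible
holomorphic symplectic (IHS) if its holomorphic two-forms are the multiples of
one everywhere non-degenerate form $\sigma$. The group $H^2(Y,\ZZ)$ carries the
Beauville--Bogomolov--Fujiki form $q$, and there is a positive rational constant
$c$ such that
\begin{equation}\label{fujiki}
\int\alpha_1\cdots\alpha_{2n}=c\,\sum\ \prod_{\{i,j\}}q(\alpha_i,\alpha_j).
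\end{equation}
The sum runs over the partitions of $\{1,\dots,2n\}$ into pairs.

\begin{theorem}[Matsushita, \cite{Ma}]
Let $Y$ be a projective IHS manifold of dimension $2n$, and let $Y\to X$ be a
morphism with connected fibers onto a normal projective variety with
$0<\dim X<2n$. Then $\dim X=n$, and $\sigma$ vanishes on the general fiber.
\end{theorem}

Accordingly we put no condition on the fibers in the next definition.

\begin{definition}
A {\bf Lagrangian fibration} of a smooth projective symplectic variety $M$ is a
morphism $\pi:M\to X$ to a normal projective variety such that
$\pi_*\cO_M=\cO_X$ and $0<\dim X<\dim M$.
\end{definition}

Over $\mathbf C$ the base is now understood. Hwang \cite{Hw} showed that a smooth
base is $\PP^n$. For fourfolds Ou \cite{Ou} left one singular candidate, which
was excluded by Bogomolov and Kurnosov \cite{BK} and by Huybrechts and Xu
\cite{HX}. The base was identified in every dimension in \cite{OA1}, see also
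\cite{Kim,Liu}. The SYZ conjecture was proved in \cite{OA2,EM}, and the
primitivity of the pull-back of $\cO(1)$ in \cite{KOS,KV}. These preprints of
2026 combine into the following statement, on which we rely.

\begin{theorem}[\cite{OA1}, \cite{OA2,EM}, \cite{KOS,KV}]\label{complex}
Let $Y$ be a complex projective IHS manifold of dimension $2n$, and let $L$ be a
primitive nef line bundle with $L^{2n}=0$. Then $L$ is the pull-back of $\cO(1)$
under a Lagrangian fibration $Y\to\PP^n$.
\end{theorem}

Our aim is to remove the assumption on the ground field. Let $k$ be algebraically
closed of characteristic $p\ge0$. We write $h^{i,j}=\dim H^j(M,\Omega^i)$, and
$W=W(k)$ if $p>0$.

\begin{definition}\label{ihs}
An {\bf IHS variety} over $k$ is a connected smooth projective variety $M$ with an
everywhere non-degenerate two-form $\sigma$, such that
\begin{itemize}
\item[(H)] $h^{1,0}=h^{0,1}=0$, $\ h^{2,0}=h^{0,2}=1$ and $h^{1,1}=b_2-2$.
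\end{itemize}
For $p>0$ we also require:
\begin{itemize}
\item[(D)] the formal deformations of $M$ over $W$ are unobstructed;
\item[(S)] if $M$ is supersingular, that is, no slope of $H^2_{\cris}(M/W)$ is less
than $1$, then the pairing $\beta:H^1(T_M)\times H^1(T_M)\to H^2(\cO_M)$ induced
by $\sigma$ has rank at least $3$.
\end{itemize}
\end{definition}

Schwald \cite{Sch} proved that simple connectedness in the definition of an IHS
manifold can be replaced by $h^{1,0}=0$. So over $\mathbf C$ we recover exactly the
projective IHS manifolds. Condition (D) is automatic if $M$ lifts to
characteristic zero (Lemma \ref{unobs}). By \cite[Theorem A]{BT} it is also
automatic if the crystalline cohomology is torsion-free and the Hodge--de Rham
spectral sequence degenerates. Over $\mathbf C$ the rank of $\beta$ is $b_2-2$,
so (S) is an analogue of the inequality $b_2\ge5$, imposed only on supersingular
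varieties. Our main result extends the theorem of \cite{BK} to every
characteristic, including $2$ and $3$.

\begin{theorem}\label{main}
The base of any Lagrangian fibration of an IHS fourfold over an algebraically
closed field is isomorphic to $\PP^2$.
\end{theorem}

In higher dimension we need one property of the cohomology ring, which always
holds over $\mathbf C$ by \cite{Ve,Bo}.

\begin{theorem}\label{higher}
Let $M$ be an IHS variety of dimension $2n$ over $k$. Assume that $\alpha^n\ne0$
for every non-zero $\alpha\in H^2_{\dR}(M)$. Then the base of any Lagrangian
fibration of $M$ is isomorphic to $\PP^n$.
\end{theorem}

In both theorems we also show that the fibration is flat, that the pull-back of
$\cO(1)$ is primitive, and that the whole fibration lifts to characteristic zero.

\begin{corollary}\label{reductions}
Let $M$ be a smooth projective reduction modulo $p$ of an IHS variety $Y$ in
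characteristic zero, with $\dim Y=2n$ and $b_2(Y)\ge5$. Assume that $M$ and $Y$
have the same Hodge numbers $h^{i,j}$ for $i+j\le2$, and that $n!$, $c$ and the
discriminant of $q$ are $p$-adic units. Then the base of any Lagrangian fibration
of $M$ is $\PP^n$.

The condition on $p$ holds for $p>n+1$ if $Y$ is of $K3^{[n]}$, generalized
Kummer or O'Grady type. It holds for every $Y$ as above once $p$ exceeds a bound
depending only on $n$.
\end{corollary}

For instance, the corollary applies to all varieties of $K3^{[n]}$-type in
characteristic $p>n+1$ in the sense of Yang \cite{Ya}, supersingular ones
included. The fibration is not assumed to come from $Y$. For $n\ge3$ the
remaining primes are left open, see the end of the paper.

\section{Lagrangian fibrations of liftable IHS varieties}

Here we treat the case in which the line bundle defining the fibration lifts. The
base is then a finite cover of a degeneration of $\PP^n$. Two things have to be
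excluded: a singular degeneration, such as $\PP(1,1,4)$ for $n=2$, and an
inseparable cover. As in \cite{BK}, we dominate the base locally by a disc
transversal to a fiber. This forces the Milnor fibers of the degeneration to be
rationally acyclic, and only $p$-primary obstructions survive. On fourfolds these
are removed by an argument with divisors and one-forms.

Let $p>0$. Let $R$ be a complete discrete valuation ring with residue field $k$,
uniformizer $\varpi$ and fraction field $K$ of characteristic zero. Let $\cM$ be
a smooth projective $R$-scheme whose geometric generic fiber is IHS of dimension
$2n$. Denote its special fiber by $M$, and fix an ample line bundle $h$ on $\cM$.

\begin{theorem}\label{liftable}
Let $\pi:M\to X$ be a morphism to a normal projective variety with
$\pi_*\cO_M=\cO_X$ and $0<\dim X<2n$. Let $L$ be a line bundle on $\cM$. Suppose
that $L|_M$ is primitive modulo numerical equivalence, and that a positive power
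of $L|_M$ is the pull-back of an ample bundle on $X$. Assume one of the following:
\begin{itemize}
\item[(a)] $c_1(L|_M)^n$ is not divisible by $p$ in the Chow group $\CH^n(M)$;
\item[(b)] $n=2$ and $H^1(M,\cO_M)=H^0(M,\Omega^1_M)=0$.
\end{itemize}
Then $X\simeq\PP^n_k$, and $\pi$ is the special fiber of a flat morphism
$f:\cM\to\PP^n_R$ with $f^*\cO(1)=L$.
\end{theorem}

We first construct a model of the base. For every $a\ge0$ the bundle
$L^a\otimes h$ is ample on $M$, hence on $\cM$. So $L$ is nef on the geometric
generic fiber. It is primitive there, since a root would specialize to $M$, and
$L^{2n}=0$. Put
\[
A=\bigoplus_{j\ge0}H^0(\cM,L^j).
\]
By Theorem \ref{complex}, $A_1$ has an $R$-basis $x_0,\dots,x_n$ and
$A\otimes K=K[x_0,\dots,x_n]$.

By a theorem of Witaszek \cite{Wi}, a line bundle on a proper $R$-scheme is
semiample if it is semiample on both fibers. Hence $\cB=\Proj A$ is a normal flat
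projective $R$-scheme, and we have a surjective morphism
\[
f:\cM\to\cB,\qquad f_*\cO_{\cM}=\cO_{\cB},\qquad \cB_K=\PP^n_K .
\]
The ring $A/\varpi A$ embeds into $\bigoplus_j H^0(M,L^j)$. Therefore $\cB_k$ is
integral, and the $x_i$ are linearly independent on $M$. The Stein factorization
of $f_k$ is $M\to X\to\cB_k$.

We identify the $\ell$-adic cohomology rings of the two geometric fibers of
$\cM$, where $\ell\ne p$.

\begin{lemma}\label{equi}
The fiber of $f$ over any closed point has pure dimension $n$.
\end{lemma}

\begin{proof}
Every component $Z$ of such a fiber has dimension at least $n$. Suppose that $Z$
has codimension $j<n$ in $M$. Let $SH\subset H^*(M,\QQ_\ell)$ be the subring
generated by $H^2$. By \cite{Ve,Bo}, the Poincar\'e pairing is non-degenerate on
$SH$, and $SH^{2i}=\Sym^iH^2$ for $i\le n$. Let $z\in SH^{2j}$ be the orthogonal
projection of $[Z]$. It is non-zero because $h^{2n-j}\cdot Z>0$. A power of $L$
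is trivial on $Z$, so $z\cdot c_1(L)$ is orthogonal to $SH$ and therefore
vanishes. This is impossible, since $j+1\le n$ and a symmetric algebra has no
zero divisors.
\end{proof}

Let $D\subset\cB$ be the closure of the hyperplane $\{x_0=0\}\subset\PP^n_K$. Fix
a closed point $b\in\cB$, and choose $y\in A_N$, $N>0$, with no zeros on
$f^{-1}(b)$. The function $u=x_0^N/y$ does not vanish identically on $\cB_k$, so
its divisor near $b$ is $ND$. Thus $D$ has a finite order $e(b)$ in the local
class group at $b$. The order does not change on passing to the henselization
$B=\Spec\cO^h_{\cB,b}$.

Let $m$ be a smooth closed point of $f^{-1}(b)_{\mathrm{red}}$. Choose
$t_1,\dots,t_n\in\cO_{\cM,m}$ restricting to local coordinates on this reduced
fiber, and let $\Delta$ be the henselization of $\{t_1=\dots=t_n=0\}$ at $m$. We
call $\Delta$ a \emph{transversal disc}. It is the henselization of a smooth
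$R$-scheme of relative dimension $n$, and it meets the fiber only at $m$. Hence
$\Delta\to B$ is finite and surjective. Since $\Delta_K$ and $B_K$ are regular,
$\Delta_K\to B_K$ is flat. If $\xi\in\cO(\Delta)$ represents $x_0$ in a
trivialization of $L$, then
\begin{equation}\label{root}
u=\xi^N\cdot(\text{unit})\quad\text{on }\Delta .
\end{equation}

The next proof compares a Milnor fiber with its cyclic cover, a device familiar
from smoothings of complex singularities, cf.\ \cite{LW}.

\begin{proposition}\label{ppower}
The number $e(b)$ is a power of $p$.
\end{proposition}

\begin{proof}
Suppose that a prime $\ell\ne p$ divides $e=e(b)$. Choose $v\in\cO(B)$ with
$\dv v=eD$. As $(e/\ell)D$ is not principal, $v$ is not an $\ell$-th power in the
function field of $B$. On $\Delta$ we have $v=\xi^e\cdot(\text{unit})$ by
\eqref{root}, and this is an $\ell$-th power by Hensel's lemma. Let $B'$ be the
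normalization of $B$ in the field generated by $v^{1/\ell}$. We obtain finite
surjective maps
\[
\Delta\to B'\to B .
\]
The divisor $D$ is Cartier on $B_K$, so locally on $B_K$ the function $v$ is a
unit times an $\ell$-th power. Hence $B'_K\to B_K$ is an \'etale Galois cover
with group $\ZZ/\ell$. In particular $B'_K$ is regular, and $\Delta_K\to B'_K$ is
flat.

The schemes $\Delta$, $B'$, $B$ are strict henselizations of $R$-schemes of
finite type. So the cohomology groups of $\Delta_{\bar K}$, $B'_{\bar K}$,
$B_{\bar K}$ are stalks of sheaves of nearby cycles. By Deligne's finiteness
theorem \cite[Th.\ finitude, 3.2]{SGA}, the three complexes $R\Gamma(-,\ZZ_\ell)$
are perfect. Thus the Euler characteristics are defined, and they are the same
for $\QQ_\ell$ and $\FF_\ell$ coefficients.

Smooth morphisms are locally acyclic, so $H^*(\Delta_{\bar K},\QQ_\ell)$ is
$\QQ_\ell$ in degree zero. The trace of a finite flat map shows that the
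$\QQ_\ell$-cohomology of $B'_{\bar K}$ and of $B_{\bar K}$ injects into it. Hence
\[
\chi(B'_{\bar K})=\chi(B_{\bar K})=1 .
\]
On the other hand, the direct image of $\FF_\ell$ under a Galois cover with group
$\ZZ/\ell$ is a successive extension of $\ell$ copies of the constant sheaf
$\FF_\ell$. This gives $\chi(B'_{\bar K})=\ell\,\chi(B_{\bar K})$, a
contradiction.
\end{proof}

\begin{lemma}\label{divides}
The class $c_1(L|_M)^n$ is divisible by $e(b)$ in $\CH^n(M)$.
\end{lemma}

\begin{proof}
If a transversal disc has degree $\delta$ over $B$, then taking norms in
\eqref{root} gives $\delta D=\dv(\mathrm{Nm}\,\xi)$. So $e(b)$ divides $\delta$.

Since $\cB$ is flat over $R$, there are a finite extension $R'$ of $R$, with
fraction field $K'$, and a point $s\in\cB(R')$ specializing to $b$. Let
$\cF\subset\cM_{R'}$ be the closure of the fiber of $f$ over $s_{K'}$. That fiber
is a complete intersection of $n$ members of $|L|$. By specialization
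\cite[\S20.3]{Ful}, the cycle $[\cF_k]$ represents $c_1(L|_M)^n$.

Let $Z$ be a component of $\cF_k$, of multiplicity $a$. By Lemma \ref{equi} it is
a component of $f^{-1}(b)$. Take a transversal disc $\Delta$ at a general point
$m\in Z$. The scheme $\cF_k$ is Cohen--Macaulay at $m$, so $t_1,\dots,t_n$ is a
regular sequence in $\cO_{\cF_k,m}$, and the quotient has length $a$. Therefore
$\cF\cap\Delta_{R'}$ is finite flat of rank $a$ over $R'$. Its generic fiber is
the fiber of $\Delta_{K'}\to B_{K'}$ over $s_{K'}$, which has length $\delta$.
Thus every multiplicity of $[\cF_k]$ is divisible by $e(b)$.
\end{proof}

The following lemma is the classical argument on polarized varieties of degree
one, see \cite{Fuj}.

\begin{lemma}\label{degreeone}
Let $V$ be an integral projective variety of dimension $r$ over $k$, and let $H$
be an ample line bundle with $H^r=1$. Then any subspace $U\subset H^0(V,H)$ of
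dimension at least $r+1$ has no base points.
\end{lemma}

\begin{proof}
The case $r=0$ is clear. For $r>0$ we may assume that $V$ is normal. The divisor
of a non-zero $s\in U$ has degree one, so it is a prime divisor $V'$ with
multiplicity one. By normality every section vanishing on $V'$ is a constant
multiple of $s$. Hence the image of $U$ in $H^0(V',H)$ has dimension at least
$r$. By induction $U$ has no base points on $V'$, and $s$ has no zeros elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liftable} in case {\rm(a)}]
By Proposition \ref{ppower} and Lemma \ref{divides}, $e(b)=1$ for all $b$. So
$H=\cO_{\cB}(D)$ is a line bundle. The divisors $f^*D$ and $\dv x_0$ agree on the
generic fiber, and neither contains $M$. Hence $f^*H=L$, the bundle $H$ is ample,
and $H^0(\cB,H)=A_1$. By flatness $H^n=1$ on $\cB_k$. Lemma \ref{degreeone} shows
that $x_0,\dots,x_n$ define a morphism $\cB\to\PP^n_R$. It is finite and
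birational, hence an isomorphism. Now $f$ is an equidimensional map of regular
schemes, so it is flat.

The fibers of $f$ are connected, so the finite map $X\to\PP^n_k$ is purely
inseparable, say of degree $p^a$. The preimage of a general closed point is a
scheme of length $p^a$, supported at a point $x\in X$ over which $\pi$ is flat.
Thus $c_1(L|_M)^n=p^a[\pi^{-1}(x)]$. By (a) we have $a=0$, and $X\simeq\PP^n_k$.
\end{proof}

Assume now that we are in case (b). The variety $M$ is simply connected, because
the specialization map of fundamental groups is onto. A non-trivial line bundle
of order $p$ would give a non-zero logarithmic one-form. Since also
$H^1(\cO_M)=0$, the group $\Pic M$ is free of finite rank, and numerical and
linear equivalence of divisors coincide.

By \eqref{fujiki}, $q$ takes rational values on $\Pic M$, and on $h^\perp$ it is
a positive multiple of the form $P\cdot P'\cdot h^2$. By the Hodge index theorem
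its signature is $(1,\rho-1)$, where $\rho$ is the Picard number. We have
$q(L,L)=0$ and $q(L,h)>0$. For any divisor $P$,
\begin{equation}\label{numbers}
\begin{aligned}
P\cdot L^2\cdot h&=2c\,q(P,L)\,q(L,h),\\
P^2\cdot L\cdot h&=c\,q(P,P)\,q(L,h)+2c\,q(P,L)\,q(P,h).
\end{aligned}
\end{equation}
In particular $q(P,L)\ge0$ when $P$ is effective.

\begin{lemma}\label{movable}
In case {\rm(b)}, let $P$ be a non-trivial line bundle on $M$ with $q(P,L)=0$.
Suppose that $|P|$ has two members without a common component. Then $P=L^a$ for
an integer $a\ge1$.
\end{lemma}

\begin{proof}
The class $P^2$ is effective, so $q(P,P)\ge0$ by \eqref{numbers}. On $L^\perp$
the form $q$ is negative semidefinite, and its kernel is spanned by $L$. Hence
$P$ is a rational multiple of $L$. The multiple is an integer as $L$ is
primitive, and it is positive as $P$ is effective and non-trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liftable} in case {\rm(b)}]
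Let $U\subset H^0(M,L)$ be the span of $x_0,x_1,x_2$, and let
$g:M\dashrightarrow\PP^2_k$ be the corresponding map.

\emph{Step 1: $\cB=\PP^2_R$.} Suppose that $g$ is not dominant. The $x_i$ are
linearly independent, so the closure of its image is a curve of degree $d\ge2$.
Let $\Gamma$ be the normalization of this curve. The map $M\dashrightarrow\Gamma$
is defined outside codimension two. Denote by $P_t$ the closure of its fiber over
$t\in\Gamma$, counted with multiplicities. The divisors $P_t$ have no common
components. They are linearly equivalent, because $\Pic^0\Gamma$ is divisible and
$\Pic M$ is finitely generated. We have
\[
L\sim dP_t+E,
\]
where $E\ge0$ is the fixed part of $U$. Since $q(\,\cdot\,,L)$ is non-negative on
effective divisors and vanishes on $L$, we get $q(P_t,L)=0$. By Lemma
\ref{movable}, $P_t\sim aL$ with $a\ge1$. Then $E\sim(1-da)L$ is not effective, a
contradiction.

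So the $x_i$ are algebraically independent on $M$. The map $R[x_0,x_1,x_2]\to A$
is therefore injective modulo $\varpi$. It is bijective after inverting $\varpi$,
hence bijective. Thus $\cB=\PP^2_R$ and $L=f^*\cO(1)$. By Lemma \ref{equi}, $f$
and $g=f_k$ are flat.

\emph{Step 2: $H^1(M,L^{-1})=0$.} The preimage $G$ of a general line is
irreducible by Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jo}. It is reduced
because $L$ is primitive. Hence $H^0(\cO_G)=k$, and $H^1(L^{-1})$ injects into
$H^1(\cO_M)=0$.

\emph{Step 3: $X=\PP^2_k$.} Otherwise $k(X)$ is a non-trivial purely inseparable
extension of $k(\PP^2)$. Then the map of two-dimensional spaces
\[
k(X)\otimes\Omega^1_{k(\PP^2)/k}\longrightarrow\Omega^1_{k(X)/k}
\]
is not surjective, and we can choose a $k(X)$-line in its kernel. Consider the
Euler sequence
\[
0\to\cE\to U\otimes\cO_M\to L\to0,\qquad
\cE=g^*\Omega^1_{\PP^2}\otimes L,\quad\det\cE=L^{-1}.
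\]
Our line defines a saturated invertible subsheaf $P^{-1}\subset\cE$, which is
killed by $dg:\cE\to\Omega^1_M\otimes L$. It is given by sections $y_0,y_1,y_2$
of $P$ with no common zero in codimension one, with ratios in $k(X)$, and with
$\sum x_iy_i=0$. The last relation shows that $P$ is non-trivial.

Along a prime divisor which dominates $X$ all non-zero $y_i$ vanish to the same
order, and this order must be zero. So no component of their divisors dominates
$X$, and $P\cdot L^2\cdot h=0$. By \eqref{numbers} and Lemma \ref{movable},
$P=L^a$ with $a\ge1$.

Exterior product with $(y_0,y_1,y_2)$ gives a map $\psi:\cE\to L^{a-1}$ with
kernel $P^{-1}$, surjective outside codimension two. Hence $dg=\theta\circ\psi$
for some $\theta\in H^0(\Omega^1_M\otimes L^{2-a})$. If $a\ge2$, then $\theta=0$,
since $L$ is effective and $H^0(\Omega_M^1)=0$. If $a=1$, then by Step 2 the map
$\psi:\cE\to\cO_M$ extends to $U\otimes\cO_M$, so it is given by a linear form on
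$U$. After a change of basis this form kills $x_0$ and $x_1$. Then $\psi$ kills
the section $x_0\,dx_1-x_1\,dx_0$ of $\cE\otimes L$.

In both cases $d(x_1/x_0)=0$ on $M$, so $x_1/x_0$ is a $p$-th power in $k(M)$. As
$g$ is flat, $\dv x_0$ and $\dv x_1$ have no common component. Hence $\dv x_0$ is
divisible by $p$, which contradicts the primitivity of $L$.
\end{proof}

Note that the fibers are Lagrangian in the usual sense wherever $\pi$ is smooth.
Indeed, for a relative two-form $\sigma$ on $\cM$ the identity
$\sigma\wedge f^*\Omega^n_{\PP^n}=0$ holds on the generic fiber, hence on $M$.

\section{Existence of lifting}

It remains to lift an IHS variety together with two line bundles. For K3 surfaces
the method goes back to Deligne \cite{De} and Ogus \cite{Og}, and for
$K3^{[n]}$-type see \cite{Ya}. It uses that $q$ is perfect modulo $p$, which we
cannot assume. We replace the Chern classes of the line bundles by linear forms
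on $H^2_{\cris}$, divided by as large a power of $p$ as possible.

Let $p>0$ and $d=b_2-2$. For a symplectic variety satisfying (H) we have
$H^0(T_M)=0$ and $h^1(T_M)=d$. Hodge numbers are upper semicontinuous, and
$h^{2,0}+h^{1,1}+h^{0,2}\ge b_2$ for every smooth projective variety. So (H) is
an open condition in smooth projective families. Over a reduced base it implies
that the Hodge cohomology in degree two is locally free and commutes with base
change. In particular $\sigma$ extends to a symplectic form on the nearby fibers.

\begin{lemma}\label{unobs}
Let $M$ be a symplectic variety satisfying {\rm(H)}. If $M$ has a smooth
projective lift $\cM$ over a ring $R$ as in Section 2, then $M$ satisfies
{\rm(D)}.
\end{lemma}

\begin{proof}
Both fibers of $\cM$ have $h^1(T)=d$. So $H^1(\cM,T_{\cM/R})$ is free with
reduction $H^1(M,T_M)$, and $H^2(\cM,T_{\cM/R})$ is torsion-free. A basis of the
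first module gives a deformation of $\cM$ over $R[s]/(s)^2$, where
$s=(s_1,\dots,s_d)$. The successive obstructions to extending it over $R[[s]]$
vanish after tensoring with $K$, by the Bogomolov--Tian--Todorov theorem. Hence
they vanish. Write the universal deformation ring of $M$ as
$W[[t_1,\dots,t_d]]/I$. The classifying map induces a homomorphism
$R[[t]]\to R[[s]]$ which kills $I$. It is bijective on relative tangent spaces,
so it is an isomorphism, and $I=0$.
\end{proof}

Suppose that $M$ satisfies (H). Then $H^1_{\dR}(M)=0$ and
$\dim H^2_{\dR}(M)\le b_2$. By the universal coefficient formula,
$H=H^2_{\cris}(M/W)$ is free, $H/pH=H^2_{\dR}(M)$, and $H^3_{\cris}(M/W)$ is
torsion-free. The Hodge filtration $F^2\subset F^1\subset H^2_{\dR}(M)$ has the
graded pieces $H^0(\Omega^2)$, $H^1(\Omega^1)$, $H^2(\cO)$. Let $\varphi$ denote
the Frobenius of $H$ and of $W$. We need the easy half of Mazur's theorem, and we
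include a proof because (H) concerns only low degrees.

\begin{lemma}\label{mazur}
If $x\in H$ reduces to an element of $F^1$, then $\varphi(x)\in pH$. Every
element of $F^2$ has a lift $x\in H$ with $\varphi(x)\in p^2H$.
\end{lemma}

\begin{proof}
Let $\cN^i\subset W\Omega^\bullet_M$ be the Nygaard filtration
\cite[\S8.1]{BMS2}. On $\cN^i$ the Frobenius is divisible by $p^i$. Moreover
$\cN^0/\cN^1=\cO_M$, and $\cN^2/p\cN^1$ is quasi-isomorphic to $\Omega_M^{\ge2}$.
The exact sequence $H^2(\cN^1)\to H\to H^2(\cO_M)$ gives the first claim. Its
last map is onto, so $H^3(\cN^1)$ embeds into $H^3_{\cris}$ and is torsion-free.
Hence $p:H^3(\cN^1)\to H^3(\cN^2)$ is injective, and
$H^2(\cN^2)\to H^2(\Omega_M^{\ge2})$ is onto.
\end{proof}

\begin{proposition}\label{lift}
Let $M$ be an IHS variety over $k$. Let $L$ and $h$ be numerically independent
line bundles, with $h$ ample. Then $(M,L,h)$ lifts to a smooth projective scheme
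over a finite extension $R$ of $W$, and the geometric generic fiber is IHS.
\end{proposition}

\begin{proof}
The last assertion follows from the openness noted above. By (D) the universal
deformation ring of $M$ is $W[[t_1,\dots,t_d]]$. As $h^{0,1}=0$ and $h^{0,2}=1$,
the locus to which a line bundle extends is defined by one equation
\cite[1.5, 1.6]{De}. Let $Q$ be the quotient by the equations of $L$ and $h$.
Over $Q$ the family is projective, by Grothendieck's existence theorem. If
$Q[1/p]\ne0$, then a maximal ideal of this ring provides the required lift.
Suppose that $Q[1/p]=0$. We shall contradict (S).

\emph{Step 1: a large family in characteristic $p$.} Let $Q'$ be the quotient of
$Q$ by a minimal prime. It is a quotient of $k[[t]]$ of dimension at least $d-1$.
The module $H^1(T)$ of the family over $Q'$ is free of rank $d$. By universality
the Kodaira--Spencer map $\Der_k(k[[t]],Q')\to H^1(T)$ is an isomorphism. So it
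is injective on the submodule $\Der_k(Q')$, whose rank is $\dim Q'$.

The family, with $L$, $h$ and $\sigma$, is defined over a finitely generated
$k$-subalgebra of $Q'$. Thus $M$ is a closed fiber of a family over an integral
affine variety, whose Kodaira--Spencer map $\kappa$ has generic rank at least
$d-1$. Let $S$ be a smooth dense affine open subset of this variety, over which
the fibers are symplectic and satisfy (H).

\emph{Step 2: two linear forms.} Choose a smooth formal lift $\tilde S$ of $S$
over $W$. Relative crystalline cohomology is a perfect complex on $\tilde S$,
compatible with base change \cite[\S7]{BO}. In every closed fiber the groups in
degrees $2$ and $3$ are torsion-free. So the second cohomology sheaf $\mathcal H$
is locally free and commutes with base change. It has a connection $\nabla$ which
lifts the Gauss--Manin connection. Consider the horizontal linear forms
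\[
x\mapsto\int x\cdot h^{2n-1},\qquad x\mapsto\int x\cdot L\cdot h^{2n-2}
\]
on $\mathcal H$. By the Hodge index theorem their values on $h$ and $L$ form a
non-singular matrix. Hence those of their $\QQ_p$-linear combinations which take
values in $\cO_{\tilde S}$ form a free $\ZZ_p$-module of rank two. Let
$\lambda_1,\lambda_2$ be a basis. The reductions $\bar\lambda_1,\bar\lambda_2$
modulo $p$ are horizontal and linearly independent over $\FF_p$. On the
crystalline cohomology of every closed fiber we have
\begin{equation}\label{tate}
\lambda_i(\varphi x)=p\,\varphi(\lambda_i(x)).
\end{equation}
By Lemma \ref{mazur} this gives $\bar\lambda_i(\sigma)=0$ at every closed point,
hence on $S$.

\emph{Step 3: their common kernel.} Let $V$ be the second de Rham cohomology of
the generic fiber, a space of dimension $d+2$ over $k(S)$. Let $V_1\subset F^1$
be spanned by $\sigma$ and all $\nabla_\eta\sigma$, where $\eta$ is a vector
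field. Modulo $F^2$ the class $\nabla_\eta\sigma$ is the contraction of $\sigma$
with $\kappa(\eta)$. Hence $\dim V_1\ge d$. The subspace
$V_2=\ker\bar\lambda_1\cap\ker\bar\lambda_2$ is horizontal and contains $\sigma$,
so it contains $V_1$. We claim that
\begin{equation}\label{inclusion}
V_2\subset F^1 .
\end{equation}
If $\bar\lambda_1,\bar\lambda_2$ are independent over $k(S)$, then $\dim V_2=d$,
and $V_2=V_1\subset F^1$. Otherwise $\bar\lambda_2=a\bar\lambda_1$ with
$a\in k(S)\setminus\FF_p$. Consider a general closed fiber, where $a^p\ne a$. Let
$x$ be a crystalline class reducing into $F^1$, and write $\varphi(x)=py$. By
\eqref{tate} we have $\bar\lambda_i(y)=\bar\lambda_i(x)^p$ for $i=1,2$. Therefore
$(a^p-a)\bar\lambda_1(x)^p=0$. So the non-zero form $\bar\lambda_1$ vanishes on
the hyperplane $F^1$, and $V_2=F^1$. The claim is proved.

\emph{Step 4: the contradiction.} By \eqref{inclusion}, every second derivative
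$\nabla_{\eta'}\nabla_\eta\sigma$ lies in $F^1$. Its image in $V/F^1$ is
$\pm\beta(\kappa(\eta'),\kappa(\eta))$. So $\beta$ vanishes identically on a
subspace of codimension at most one, and its generic rank is at most $2$.

Next let $H$ be the second crystalline cohomology of a general closed fiber, and
let $H'$ be its intersection with the part of $H[1/p]$ of slopes less than $1$.
By \eqref{tate} both $\lambda_i$ vanish on $H'$. By \eqref{inclusion} and Lemma
\ref{mazur}, $\varphi(H')\subset H'\cap pH=pH'$. This forces $H'=0$, so the
general fiber is supersingular.

The bound on the rank of $\beta$ and supersingularity are closed conditions (see
\cite{Cr} for the latter). Hence both hold for $M$, contrary to (S).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{higher}]
Let $\pi:M\to X$ be a Lagrangian fibration. Let $L$ be a primitive line bundle on
the ray spanned by the pull-back of an ample class. Since $H^1(\cO_M)=0$,
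numerically trivial bundles are torsion. So a power of $L$ is the pull-back of an
ample bundle, and $X=\Proj\bigoplus_jH^0(M,L^j)$. For $p=0$ both statements
follow from Theorem \ref{complex} and the Lefschetz principle.

For $p>0$, Proposition \ref{lift} puts us in the situation of Theorem
\ref{liftable}. Case (b) gives Theorem \ref{main}.

For Theorem \ref{higher} we check condition (a). Let $Z^1$ be the sheaf of closed
one-forms and $C$ the Cartier operator. The sequence of \'etale sheaves
\[
0\to\cO^*/\cO^{*p}\xrightarrow{\ d\log\ }Z^1\xrightarrow{\ 1-C\ }\Omega^1\to0
\]
is exact. As $H^0(\Omega^1)=0$, it embeds $\Pic(M)/p$ into $H^1(Z^1)$. The map
$H^1(Z^1)\to H^2(\Omega^{\ge1})$ is always injective, and
$H^2(\Omega^{\ge1})\to H^2_{\dR}(M)$ is injective because $H^1(\cO)=0$ (cf.\
\cite{De,Og}). Thus $c_1(L)\ne0$ in de Rham cohomology, and by assumption
$c_1(L)^n\ne0$. The cycle class map $\CH^n(M)\to H^{2n}_{\dR}(M)$ is compatible
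with Chern classes \cite{Gr} and kills multiples of $p$. This proves (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{reductions}]
We verify the assumptions of Theorem \ref{higher}, following \cite[\S2.1]{Ya}.
The variety $M$ satisfies (H), and its canonical bundle is trivial by
specialization. Since $H^2_{\cris}$ and $H^3_{\cris}$ are torsion-free,
\cite[Theorem 14.6(iii)]{BMS1} identifies $H=H^2_{\cris}(M/W)$ with the
specialization to $W$ of the Breuil--Kisin module of $H^2(Y,\ZZ_p)$, compatibly
with the crystalline comparison isomorphism. The Breuil--Kisin functor is a
tensor functor. So the perfect pairing $q$ on $H^2(Y,\ZZ_p)$ gives a perfect
pairing on $H$. It satisfies \eqref{fujiki} and
$q(\varphi x,\varphi y)=p^2\varphi(q(x,y))$.

Let $\sigma$ generate $H^0(\Omega^2_M)$. By Lemma \ref{mazur} we have
$F^1=\sigma^\perp$ in $H^2_{\dR}(M)$. Choose $\tau$ with $q(\sigma,\tau)=1$. Then
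$\int\sigma^n\tau^n=n!\,c\ne0$. So $\sigma^n$ is a non-zero section of the
trivial canonical bundle, and $\sigma$ is symplectic. Lemma \ref{unobs} gives
(D).

For $v\in H^1(T_M)$ the contraction $\iota_v$ is a derivation of the Hodge
cohomology ring. It kills the image of $\tau$ in $H^2(\cO_M)$. Let
$y\in H^1(\Omega^1_M)$. The class $\sigma^ny\,\tau^{n-1}$ vanishes for reasons of
degree. Applying $\iota_v$ and using \eqref{fujiki}, we find
\[
n!\,c\;q(\iota_v\sigma,y)+\int\sigma^n\,(\iota_vy)\,\tau^{n-1}=0 .
\]
Hence $\iota_vy=-q(\iota_v\sigma,y)\,\tau$. The form $q$ is perfect on $F^1/F^2$,
so $\beta$ has rank $b_2-2\ge3$. This gives (S).

Finally let $0\ne\alpha\in H^2_{\dR}(M)$. To prove $\alpha^n\ne0$ we may assume
$n\ge2$, so that $p$ is odd. Isotropic vectors span $H^2_{\dR}(M)$, so there is
an isotropic $\gamma$ with $q(\alpha,\gamma)\ne0$. Then
$\int\alpha^n\gamma^n=n!\,c\,q(\alpha,\gamma)^n\ne0$, and Theorem \ref{higher}
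applies.

For the types $K3^{[n]}$ and $\mathrm{Kum}_n$ with $n\ge2$, and for
$\mathrm{OG}6$ and $\mathrm{OG}10$, the pair $(c,|\mathrm{disc}\,q|)$ equals
$(1,2n-2)$, $(n+1,2n+2)$, $(4,4)$ and $(1,3)$ respectively \cite{Ra}. For K3
surfaces it is $(1,1)$. No prime greater than $n+1$ occurs. The last assertion
holds because IHS manifolds of a given dimension with $b_2\ge5$ form finitely
many deformation classes \cite{EM}.
\end{proof}

The natural final statement would be Theorem \ref{higher} with no assumption on
the de Rham cohomology. We have proved it for fourfolds, but not for $n\ge3$.
Propositions \ref{lift} and \ref{ppower} hold for all $n$ and $p$, and they leave
two possible obstructions: a point $b$ at which $e(b)$ is a non-trivial power of
$p$, or a non-trivial inseparable map $X\to\PP^n$. Either of them makes
$c_1(L)^n$ divisible by $p$ in the Chow group. In particular neither occurs, in
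any characteristic, when the lifted fibration has a rational multisection of
degree prime to $p$. We do not know whether they can occur at all.

\end{document}
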